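\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{stdhyp}{Standing Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ent}{\operatorname{ent}}

\numberwithin{equation}{section}

\begin{document}

\title[Kubo formula up to the kinetic time]{The Kubo formula and Fermi's golden rule up to the kinetic time for interacting quantum lattice systems driven by random fields}
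\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{82C10 (Primary), 82C70, 82B10, 60H25 (Secondary)}
\keywords{linear response, Kubo formula, Fermi's golden rule, heating, quantum lattice systems, passivity, random driving}

\begin{abstract}
For an infinite interacting quantum system in a weak field of strength $g$, the Kubo formula and the golden rule for the absorbed energy are known at fixed times. Proofs for long times have needed a spectral gap, weak interactions, or ergodic hypotheses. We show that none of these is needed when the field is a stationary mixing random process. For translation-invariant, finite-range systems of spins or fermions, in any dimension and at any temperature outside phase coexistence, both formulas hold in the whole range $1\ll t\ll g^{-2}$. We also obtain a sharp bound for the fluctuations of the absorbed energy. It implies that, at almost every frequency, a single realization of a nearly monochromatic field heats the system at the golden-rule rate. At any positive temperature, a broadband field heats the system on a time scale of exact order $g^{-2}$, provided the associated current is not conserved. The proof combines an exact integral formula for the absorbed energy with the conservation of entropy, which keeps the state near equilibrium without any relaxation mechanism. A solvable example shows that the range of times is optimal and that mixing cannot be dropped.
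\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \textbf{randomly driven quantum lattice system} is an isolated system of spins or fermions on $\Z^d$ with a Hamiltonian of the form
\begin{equation}\label{ham}
H(t)=H+g\,w_tV, \qquad t\geq 0.
\end{equation}
Here $H$ is a translation-invariant sum of local terms, $V$ is another such sum or the potential of a uniform electric field, $g\neq0$ is small, and $\{w_t\}_{t\in\R}$ is a centered stationary process with covariance $C$ and spectral density $S$. The system starts in an equilibrium state $\omega$ of $H$. We denote its state at time $t$ by $\sigma_t$ and the energy it has absorbed, per site, by $e_t$.

Such models describe, for instance, the Hubbard model in a fluctuating electric field, a magnet in a noisy magnetic field, and atoms in an optical lattice of fluctuating depth \cite{PSDZ}. They also describe spectroscopy with a source of finite linewidth.

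Let $\alpha_r$ be the Heisenberg evolution under $H$. When the response of an observable $a$ is measured through its correlation with the field, the \emph{Kubo formula} \cite{Kubo} reads
\begin{equation}\label{kubointro}
\frac1g\,\E[w_{t-u}\,\sigma_t(a)]\approx\int_0^\infty C(r-u)\,\omega\big(i[V,\alpha_ra]\big)\dd r.
\end{equation}
Applied to the density $j$ of the current $i[V,H]$, it gives \emph{Fermi's golden rule} for heating,
\begin{equation}\label{fgrintro}
\frac{\E[e_t]}{g^2t}\approx\Gamma=\frac12\int_\R S(\nu)\,\mu(\mathrm{d}\nu).
\end{equation}
The measure $\mu$ is defined in Lemma~\ref{lemmu}. For an electric field it is the conductivity measure, and \eqref{fgrintro} is Joule's law. Its analogue in a system of $N$ sites, with levels $E_m$ and Gibbs weights $p_m$, gives the mass $N^{-1}(p_m-p_n)(E_n-E_m)|V_{mn}|^2$ to each frequency $E_n-E_m$.

We say that these formulas hold \emph{up to the kinetic time} when, in infinite volume, they become exact in the limit
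\begin{equation}\label{limit}
t\to\infty,\qquad g^2t\to0,
\end{equation}
with no further relation between $t$ and $g$. Equivalently, any prescribed accuracy is attained on an interval $t_0\leq t\leq\kappa_0g^{-2}$, with $t_0$ and $\kappa_0>0$ independent of $g$. If $\Gamma>0$, the energy per site changes over this interval by an amount that does not vanish with $g$.

Both formulas come from lowest-order perturbation theory, and van Kampen \cite{vK} objected that this is reliable only for very short times. Their justification for long times is among Simon's problems in mathematical physics \cite[Section 4]{Simon}; see \cite[Section 13.2]{DJP} and \cite{HT} for recent accounts.

For fixed $t$ and $g\to0$, Ohm's and Joule's laws for interacting lattice fermions were proved by Bru and de Siqueira Pedra \cite{BP1,BP2}. They also constructed the conductivity measure, introduced for one-particle systems in \cite{KLM}.

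Long times have been reached in special situations. These include gapped ground states \cite{BDF,HT}, weakly interacting systems at low temperature \cite{GLMP,HLW}, and open systems under ergodic hypotheses \cite{JOP}. The time $g^{-2}$ is classical for finite-dimensional random equations \cite{Kh} and for a finite system coupled to a free reservoir \cite{Davies}. For extended interacting systems, there are upper bounds on heating by fast periodic fields \cite{ADHH}, and the golden rule is well supported numerically \cite{MR}. To our knowledge, it has not been derived up to the kinetic time for general interacting lattice systems.

We settle this long-time problem for mixing random fields. The results are the following.
\begin{enumerate}
\item If the translation-invariant equilibrium state is unique, then \eqref{kubointro} and \eqref{fgrintro} hold up to the kinetic time (Theorem~\ref{thmkubo}). The interaction may be strong, the ground state may be gapless, and nothing is assumed about the decay of correlations of the system. At phase coexistence, the left-hand sides approach the interval spanned by the predictions of the different phases.
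\item At every positive temperature, with or without coexistence, the heating time is of exact order $g^{-2}$, provided $S>0$ and the current is not conserved (Theorem~\ref{thmtime}).
\item If the equilibrium state is unique, the variance of $e_t/(g^2t)$ is asymptotically at most $\Gamma\sup_\nu S(\nu)\mu(\{\nu\})$ (Theorem~\ref{thmvar}). As a consequence, for almost every $\Omega$, a typical realization of a field of frequency $\Omega$ and small linewidth heats the system at the rate $\pi g^2\mu'(\Omega)$ (Theorem~\ref{thmlaser}).
\end{enumerate}
Section~\ref{secexample} shows that the range \eqref{limit} and the variance bound are optimal, and that a static field can invalidate linear response already at times of order $|g|^{-1}$. We make no other claim about static fields, and we do not prove that the DC conductivity is finite.

The usual heuristic derivation assumes that the system relaxes back to equilibrium again and again while it is driven. Our proof avoids this assumption. It starts from exact formulas for the accumulated response and energy, written as integrals over a long time and a short lag (Lemma~\ref{lemformula}). For example,
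\[
\frac1g\,\E[w_t\,\sigma_t(a)]=\int_0^t\E\big[w_tw_{t-r}\,\sigma_{t-r}(i[V,\alpha_ra])\big]\dd r.
\]
Since $\sigma_{t-r}$ depends only on the past of the field, mixing confines the integral to lags of order one. There, the Lieb--Robinson bounds control the commutator. This gives $e_t=O(g^2t)$.

The unknown state $\sigma_{t-r}$ still appears in the formula. But the evolution conserves the entropy per site, so the free energy of this state exceeds the minimum by exactly $e_{t-r}$. By the Gibbs variational principle, the state is locally close to equilibrium as long as $g^2t$ is small. The fluctuations require a second-order version of this argument, with the sharp constant.

Several ingredients are borrowed. Conditioning on the past of a mixing noise goes back at least to Khas'minskii \cite{Kh}. Exchanging the long and the short scale in an exact global formula is a technique also used in \cite{KR}, for discretization errors of random differential equations. The conservation of entropy is due to Lanford and Robinson \cite{LR}, and it was combined with the variational principle in \cite{JPT} to study adiabatic processes. The passivity of equilibrium states is due to Pusz and Woronowicz \cite{PW}, and it was used in \cite{BP2} to obtain the positivity of $\mu$.

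\section{Pathwise dynamics and main assumptions}

For the algebraic description of lattice systems, see \cite[Section 6.2]{BR} and, for fermions, \cite{AM}. Let $\cA$ be the quasi-local algebra of a system of spins or fermions on $\Z^d$, with finitely many states per site. We write $\tau_x$ for the translations and $\cA_\ell$, $\ell\geq1$, for the algebra of the box $[-\ell,\ell]^d$.

We fix a self-adjoint one-site charge $q$ with integer spectrum. For fermions, it is the particle number. For spins it is arbitrary, and $q=0$ is allowed. An element of $\cA$ is \emph{neutral} if it is invariant under the gauge group generated by $\sum_x\tau_xq$. Let $\cO_\ell$ be the real space of self-adjoint neutral elements of $\cA_\ell$. For $b\in\cO_\ell$, a fixed $\xi\in\R^d$, and local $a$, set
\[
\delta_ba=i\sum_x[\tau_xb,a],\qquad \delta_Xa=i\sum_x(\xi\cdot x)[\tau_xq,a].
\]
On neutral elements, $\delta_X$ commutes with the translations.

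Let $\cI$ be the set of translation- and gauge-invariant states. It is convex, weak-$*$ compact and metrizable. The entropy per site, $\ent(\sigma)$, exists and is affine and upper semicontinuous on $\cI$ \cite{BR,AM}.

\begin{stdhyp}\label{hyp}
We assume the following.
\begin{enumerate}
\item In \eqref{ham}, $H=\sum_x\tau_xh$ and $V=\sum_x\tau_xv+\sum_x(\xi\cdot x)\tau_xq$, where $h,v\in\cO_{\ell_0}$ for some $\ell_0$. A chemical potential may be included in $h$.
\item For some $0<\beta\leq\infty$, the initial state $\omega$ belongs to the set $\cE$ of minimizers over $\cI$ of the free energy
\[
F(\sigma)=\sigma(h)-\beta^{-1}\ent(\sigma).
\]
\item The field $\{w_t\}_{t\in\R}$ is a real, centered, strictly stationary c\`adl\`ag process with $\E[w_0^4]<\infty$. Its natural filtration $(\cF_t)_{t\in\R}$ has trivial intersection, and $\varphi(r)=\|\E[w_r\mid\cF_0]\|_{L^4}$ satisfies
\begin{equation}\label{mixing}
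\int_0^\infty(1+r)^{d+1}\varphi(r)\dd r<\infty.
\end{equation}
\end{enumerate}
\end{stdhyp}

This hypothesis is in force throughout the paper. The letter $c$ denotes constants that do not depend on $g$ or $t$. We write
\[
\delta_V=\delta_v+\delta_X,\quad j=\delta_Vh,\quad C(r)=\E[w_rw_0],\quad S(\nu)=\int_\R C(r)e^{i\nu r}\dd r.
\]
Notice that $|C(r)|\leq c\,\varphi(|r|)$.

\begin{remark}
The Ornstein--Uhlenbeck process, the random telegraph process and the phase-diffusing wave \eqref{laser} below are admissible fields, with exponentially decaying $\varphi$. The set $\cE$ is a single point, for instance, for spin chains at any positive temperature and for spin systems at high temperature \cite[Section 6.2]{BR}.
\end{remark}

We use the Lieb--Robinson bounds in the following form \cite{NSY1,NSY2}. Let $b_t\in\cO_{\ell_0}$ be measurable and locally bounded in $t$, and let $\theta_t^{(m)}$ be the Heisenberg evolution generated by the translates of $b_t$ that lie in $[-m,m]^d$. These converge strongly to automorphisms $\theta_t$, with $\partial_t\theta_ta=\theta_t\delta_{b_t}a$ for local $a$ and almost every $t$. For $a\in\cA_\ell$, $m\geq\ell$ and $t\geq0$,
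\begin{equation}\label{LR}
\|\theta_ta-\theta_t^{(m)}a\|\leq c\,\ell^d\|a\|\exp\Big(c\int_0^t\|b_s\|\dd s-(m-\ell)\Big),
\end{equation}
and similarly for $t<0$. The choice $b_t=h$ defines the group $\alpha_t$.

More generally, consider a generator $\lambda_t\delta_X+\delta_{b_t}$, with $\lambda_t$ real and locally bounded. Let $R_t=\exp(\int_0^t\lambda_s\dd s\;\delta_X)$, which is a product of one-site unitary conjugations. The evolution is then $\tilde\theta_tR_t$, where $\tilde\theta_t$ is generated by $R_tb_t\in\cO_{\ell_0}$.

In particular, each sample path of the field defines an evolution $\theta_t$ with generator $\delta_h+gw_t\delta_V$. We set
\[
\sigma_t=\omega\circ\theta_t,\qquad e_t=\sigma_t(h)-\omega(h).
\]
The process $\sigma_t(a)$ is bounded and continuous. It is adapted, being a limit of finite-volume solutions. For local $a$,
\begin{equation}\label{eom}
\sigma_t(a)=\sigma_s(a)+\int_s^t\sigma_u(\delta_ha+gw_u\delta_Va)\dd u.
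\end{equation}

\section{Locality bounds}

We need a space of observables that is stable under the dynamics. Let $\cO$ be the real Fr\'echet space of self-adjoint neutral $a\in\cA$ for which
\[
\|a\|_k=\|a\|+\sum_{\ell\geq1}\ell^{k-1}\dist(a,\cO_\ell)<\infty,\qquad k=1,2,\ldots.
\]
If $a\in\cO_\ell$, then $\|a\|_k\leq\ell^k\|a\|$. Taking differences of best approximations, we can write any $a\in\cO$ as
\begin{equation}\label{dyadic}
a=\sum_{n\geq0}a_n,\qquad a_n\in\cO_{2^n},\qquad\sum_{n\geq0}2^{nk}\|a_n\|\leq c_k\|a\|_k\quad\text{for all }k.
\end{equation}
In particular, the local elements are dense in $\cO$.

\begin{lemma}\label{lemlocal}
The maps $a\mapsto\delta_Xa$ and $(b,a)\mapsto\delta_ba$ extend continuously to $\cO$ and $\cO\times\cO$, with values in $\cO$. For $a\in\cO$, the curve $r\mapsto\alpha_ra$ is continuously differentiable in $\cO$, with derivative $\delta_h\alpha_ra=\alpha_r\delta_ha$, and
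\begin{equation}\label{poly}
\|\alpha_ra\|_k\leq c_k(1+|r|)^k\|a\|_k,\qquad\|\delta_V\alpha_ra\|\leq c\,(1+|r|)^{d+1}\|a\|_{d+1}.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in\cO_\ell$ and $b\in\cO_m$, we have $\delta_Xa\in\cO_\ell$ and $\delta_ba\in\cO_{\ell+2m}$, with
\[
\|\delta_Xa\|\leq c\,\ell^{d+1}\|a\|,\qquad\|\delta_ba\|\leq c\,(\ell+m)^d\|a\|\|b\|.
\]
By \eqref{dyadic}, this gives the continuity of both maps, as well as $\|\delta_Va\|\leq c\|a\|_{d+1}$.

For $a\in\cO_\ell$, bound $\dist(\alpha_ra,\cO_m)$ by $\|a\|$ when $m\leq2\ell+c|r|$, and by \eqref{LR} otherwise. Summing over $m$ gives $\|\alpha_ra\|_k\leq c_k(\ell+|r|)^k\|a\|$, and \eqref{dyadic} yields \eqref{poly}.

Finally, by density, $\delta_h$ agrees on $\cO$ with the closed generator of $\alpha$. Hence it commutes with $\alpha_r$, and $\alpha_ra-a=\int_0^r\alpha_s\delta_ha\dd s$. By \eqref{poly}, the curve $\alpha_ra$ is locally Lipschitz in each norm. The same holds for $\alpha_r\delta_ha$, and the differentiability follows.
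\end{proof}

Thus \eqref{eom} holds for all $a\in\cO$. Consider now the space of derivations
\[
\cD=\{\lambda\delta_X+\delta_b:\ \lambda\in\R,\ b\in\cO\}.
\]
Each $D\in\cD$ commutes with the translations on $\cO$, so that $[D,\delta_b]=\delta_{Db}$. Therefore $\cD$ is closed under commutators. Similarly, $\alpha_r\delta_b\alpha_{-r}=\delta_{\alpha_rb}$. Since $[\tau_xb,a]=-\tau_x[\tau_{-x}a,b]$, every translation-invariant continuous linear functional $f$ on $\cO$ satisfies
\begin{equation}\label{antisym}
f(\delta_ba)=-f(\delta_ab),\qquad a,b\in\cO.
\end{equation}
In particular, $\sigma(\delta_hh)=0$ for $\sigma\in\cI$.

\section{Equilibrium states and passivity}

The following fact is essentially \cite[Theorem 5]{LR}; see \cite{JPT} for time-dependent interactions. We include a proof that covers our setting.

\begin{lemma}\label{lementropy}
Let $\theta_t$ be generated by $\lambda_t\delta_X+\delta_{b_t}$, with $b_t$ supported in a fixed box. If $\sigma\in\cI$, then $\sigma\circ\theta_t\in\cI$ and $\ent(\sigma\circ\theta_t)=\ent(\sigma)$.
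\end{lemma}

\begin{proof}
The automorphism $\theta_t$ commutes with the gauge group and, on neutral elements, with the translations. A gauge-invariant state is determined by its values on neutral elements, so $\sigma\circ\theta_t\in\cI$.

The rotations $R_t$ preserve the entropy of every box, so we may take $\lambda_t=0$. Let $m=\ell+\lceil\sqrt\ell\,\rceil$ and $\ell\to\infty$. By \eqref{LR}, the restrictions of $\sigma\circ\theta_t$ and $\sigma\circ\theta_t^{(m)}$ to $\cA_\ell$ differ by $o(1)$ in norm. By Fannes' inequality \cite{Fannes}, their entropies differ by $o(\ell^d)$. On $\cA_m$, the states $\sigma\circ\theta_t^{(m)}$ and $\sigma$ are unitarily equivalent. Lastly, restricting any state from $\cA_m$ to the tensor factor $\cA_\ell$ changes its entropy by $O(m^d-\ell^d)=o(\ell^d)$.
\end{proof}

We measure the distance from equilibrium by the excess free energy
\[
\Delta(\sigma)=F(\sigma)-\min_{\cI}F\geq0.
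\]
Lemma~\ref{lementropy} and $\sigma(\delta_hh)=0$ imply that
\begin{equation}\label{trap}
\Delta(\sigma_t)=e_t,\qquad\Delta(\sigma\circ\alpha_r)=\Delta(\sigma).
\end{equation}
The function $\Delta$ is affine and lower semicontinuous, so $\cE$ is convex and compact. Hence, for self-adjoint $y\in\cA$, the set $\cE(y)=\{\omega'(y):\omega'\in\cE\}$ is a compact interval. If $\Delta(\sigma^n)\to0$, every accumulation point of $\sigma^n$ lies in $\cE$. Therefore
\begin{equation}\label{close}
\lim_{\eta\to0}\ \sup_{\Delta(\sigma)\leq\eta}\dist\big(\sigma(y),\cE(y)\big)=0.
\end{equation}

For observables of the form $Dh$, there is a quantitative bound.

\begin{lemma}[Approximate passivity]\label{lempassive}
For $\sigma\in\cI$, $D\in\cD$ and $\lambda\in\R$,
\begin{gather}
0\leq\Delta(\sigma)+\lambda\sigma(Dh)+\frac{\lambda^2}{2}\sigma(D^2h)+\frac{|\lambda|^3}{6}\|D^3h\|,\label{pass3}\\
\sigma(Dh)^2\leq2\|D^2h\|\,\Delta(\sigma).\label{pass2}
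\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemlocal} and density, we may assume that $D=\lambda_0\delta_X+\delta_b$ with $b$ local. Lemma~\ref{lementropy} then gives
\[
0\leq\Delta(\sigma\circ e^{\lambda D})=\Delta(\sigma)+\sigma(e^{\lambda D}h-h).
\]
Taylor's formula with a third-order remainder yields \eqref{pass3}. With a second-order remainder, it yields $0\leq\Delta(\sigma)+\lambda\sigma(Dh)+\lambda^2\|D^2h\|/2$ for all $\lambda$, which is \eqref{pass2}.
\end{proof}

Apply \eqref{pass2} to the state $\sigma\circ\alpha_r$ with $D=\delta_V$, and to the state $\sigma$ with $D=\delta_y$. Using \eqref{trap} and \eqref{antisym}, we find that
\begin{equation}\label{small}
\sigma(\alpha_rj)^2\leq c\,\Delta(\sigma),\qquad\sigma(\delta_hy)^2\leq c_y\,\Delta(\sigma),
\end{equation}
for $r\in\R$ and $y\in\cO$, with $c$ independent of $r$. In particular, every equilibrium state is $\alpha$-invariant and vanishes on $\alpha_rj$.

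\begin{lemma}\label{lemmu}
The derivations $D_r=\alpha_r\delta_V\alpha_{-r}$ belong to $\cD$, and
\begin{equation}\label{Drh}
\sigma(D_rh)=\sigma(\alpha_rj),\qquad\sigma\in\cI.
\end{equation}
For $\omega'\in\cE$, the form $Q(D,D')=\omega'(DD'h)$ is symmetric and nonnegative on $\cD$. With $K_{\omega'}(r)=\omega'(\delta_V\alpha_rj)$, we have
\begin{equation}\label{QK}
Q(D_r,D_{r'})=K_{\omega'}(r'-r),\qquad K_{\omega'}(r)=\int_\R e^{i\nu r}\mu_{\omega'}(\mathrm{d}\nu),
\end{equation}
for a finite, even, nonnegative measure $\mu_{\omega'}$.
\end{lemma}

\begin{proof}
Since $[\delta_V,\delta_h]=\delta_j$, we have $\partial_rD_r=-\delta_{\alpha_rj}$ on $\cO$. Thus $D_r=\delta_V+\delta_{b_r}$, with $b_r=-\int_0^r\alpha_sj\dd s$. For any $f$ as in \eqref{antisym},
\[
f(D_rh)=f(j)-f(\delta_hb_r)=f(\alpha_rj).
\]
Taking $f=\sigma$ gives \eqref{Drh}. Taking $f=\omega'\circ D_r$, with $r'$ in place of $r$, and using the $\alpha$-invariance of $\omega'$ gives the first identity in \eqref{QK}.

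As $\Delta(\omega')=0$, inequality \eqref{pass2} shows that $\omega'(Dh)=0$ for all $D\in\cD$. Applied to commutators, this proves that $Q$ is symmetric. Letting $\lambda\to0$ in \eqref{pass3} proves that $Q$ is nonnegative. Hence $K_{\omega'}$ is real, even, continuous and positive definite, and Bochner's theorem applies.
\end{proof}

The golden-rule rate of $\omega'\in\cE$ is defined by
\begin{equation}\label{Gamma}
\Gamma(\omega')=\int_0^\infty C(r)K_{\omega'}(r)\dd r=\frac12\int_\R S(\nu)\,\mu_{\omega'}(\mathrm{d}\nu)\geq0.
\end{equation}
For the initial state $\omega$, we write simply $K$, $\mu$ and $\Gamma$.

\section{Integral formulas for the response and the absorbed energy}

Let $z_s(r)=\sigma_s(\alpha_rj)$. This is the current that would be seen at time $s+r$ if the field were switched off at time $s$. By \eqref{trap} and \eqref{small},
\begin{equation}\label{zbound}
z_s(r)^2\leq c\,e_s,\qquad s\geq0,\ r\in\R.
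\end{equation}

\begin{lemma}\label{lemformula}
For $a\in\cO$ and $0\leq s\leq t$, we have the pathwise identities
\begin{align}
\sigma_t(a)&=\sigma_s(\alpha_{t-s}a)+g\int_s^tw_u\,\sigma_u(\delta_V\alpha_{t-u}a)\dd u,\label{duhamel}\\
e_t&=g\int_0^tw_u\,z_u(0)\dd u.\label{work}
\end{align}
Moreover, for $u\in\R$,
\begin{align}
\frac1g\,\E[w_{t-u}\sigma_t(a)]&=\int_0^t\E\big[w_{t-u}w_{t-r}\,\sigma_{t-r}(\delta_V\alpha_ra)\big]\dd r,\label{response}\\
\E[e_t^2]&=2g^2\int_0^t\int_0^{t-r}\E\big[w_{s+r}w_s\,Y_s(r)\big]\dd s\dd r,\label{second}
\end{align}
where
\begin{equation}\label{Y}
Y_s(r)=e_s\,\sigma_s(\delta_V\alpha_rj)+z_s(0)z_s(r).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eom} and Lemma~\ref{lemlocal}, the function $u\mapsto\sigma_u(\alpha_{t-u}a)$ is locally Lipschitz, with derivative $gw_u\sigma_u(\delta_V\alpha_{t-u}a)$ almost everywhere. This gives \eqref{duhamel}. Taking $a=h$ in \eqref{eom} gives \eqref{work}. For \eqref{response}, take $s=0$ in \eqref{duhamel}, multiply by $w_{t-u}$, and use that the field is centered.

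Now fix $u\geq0$. The function $s\mapsto e_sz_s(u-s)$ vanishes at $s=0$ and has derivative $gw_sY_s(u-s)$. Hence
\[
e_t^2=2g\int_0^tw_u\,e_uz_u(0)\dd u=2g^2\int_0^t\int_0^uw_uw_s\,Y_s(u-s)\dd s\dd u.
\]
We substitute $u=s+r$, move the integral over the lag $r$ to the outside, and take the expectation to obtain \eqref{second}.
\end{proof}

\section{Basic bounds for the absorbed energy}

\begin{proposition}[Basic energy bound]\label{propbasic}
For all $g$, all $t\geq0$ and all $r\in\R$,
\begin{equation}\label{basic}
\|e_t\|_{L^2}\leq c\,g^2t,\qquad\|z_t(r)\|_{L^4}\leq c\,|g|\sqrt t.
\end{equation}
\end{proposition}

\begin{proof}
For $r\geq0$, the bounds \eqref{poly} and \eqref{zbound} give $|Y_s(r)|\leq c(1+r)^{d+1}e_s$. Since $w_sY_s(r)$ is $\cF_s$-measurable, we may replace $w_{s+r}$ by its conditional expectation in \eqref{second}. By H\"older's inequality,
\begin{equation}\label{dominate}
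\big|\E[w_{s+r}w_sY_s(r)]\big|\leq c\,(1+r)^{d+1}\varphi(r)\,\|e_s\|_{L^2}.
\end{equation}
Let $m=\sup_{s\leq t}\|e_s\|_{L^2}$, which is at most $2\|h\|$. Then \eqref{second} and \eqref{mixing} give $m^2\leq c\,g^2t\,m$. This is the first bound, and the second follows from \eqref{zbound}.
\end{proof}

We show next that the relevant functions of the state vary slowly, and so decouple from the present values of the field.

\begin{lemma}\label{lemslow}
Fix $y\in\cO$, $r\in\R$ and $R>0$. There is a constant $c$, depending on these, such that for $t\geq1$, $0\leq x\leq R$ and $x\leq s\leq2t$,
\begin{align}
\|\sigma_s(y)-\sigma_{s-x}(y)\|_{L^2}&\leq c\,|g|\sqrt t,\label{slow1}\\
\|e_s-e_{s-x}\|_{L^2}&\leq c\,g^2\sqrt t,\label{slow2}\\
\|z_s(0)z_s(r)-z_{s-x}(x)z_{s-x}(x+r)\|_{L^2}&\leq c\,g^2\sqrt t.\label{slow3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{small} and \eqref{trap}, the integrand of \eqref{eom} with $a=y$ is at most $c(\sqrt{e_u}+|gw_u|)$ in absolute value. Together with \eqref{basic}, this gives \eqref{slow1}. The bound \eqref{slow2} follows from \eqref{work}, \eqref{basic} and H\"older's inequality. Finally, \eqref{duhamel} with $a=\alpha_rj$ shows that $\|z_s(r)-z_{s-x}(x+r)\|_{L^4}\leq c|g|$, and likewise with $r=0$. With \eqref{basic}, this gives \eqref{slow3}.
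\end{proof}

\begin{lemma}[Decoupling]\label{lemdecouple}
Fix $y\in\cO$ and $u,r\in\R$. In the limit \eqref{limit}, uniformly for $\sqrt t\leq s\leq t$,
\begin{align}
\E[w_{s+u}w_s\,\sigma_s(y)]&=C(u)\,\E[\sigma_s(y)]+o(1),\label{dec1}\\
\E[w_{s+u}w_s\,e_s]&=C(u)\,\E[e_s]+o(g^2t),\label{dec2}\\
\E[w_{s+u}w_s\,z_s(0)z_s(r)]&=C(u)\,\E[z_s(0)z_s(r)]+o(g^2t).\label{dec3}
\end{align}
\end{lemma}

\begin{proof}
Let $Z$ be one of $\sigma_s(y)$, $e_s$ and $z_s(0)z_s(r)$. Put $\rho=1$ in the first case and $\rho=g^2t$ in the other two. For fixed $R>0$ and $t\geq R^2$, let $Z'$ be, respectively, $\sigma_{s-R}(y)$, $e_{s-R}$ and $z_{s-R}(R)z_{s-R}(R+r)$.

The variable $Z'$ is $\cF_{s-R}$-measurable, and $\|Z'\|_{L^2}\leq c\rho$ with $c$ independent of $R$. Lemma~\ref{lemslow} gives $\|Z-Z'\|_{L^2}=o(\rho)$. Hence, by stationarity,
\[
\big|\E[(w_{s+u}w_s-C(u))Z]\big|\leq c\rho\,\big\|\E[w_uw_0\mid\cF_{-R}]-C(u)\big\|_{L^2}+o(\rho).
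\]
The last norm tends to zero as $R\to\infty$, by the backward martingale convergence theorem and the triviality of $\bigcap_t\cF_t$.
\end{proof}

\section{Linear response up to the kinetic time}

We can now justify \eqref{kubointro} and \eqref{fgrintro}.

\begin{theorem}\label{thmkubo}
Assume the Standing Hypothesis~\ref{hyp}. Let $a\in\cO$ and $u\in\R$, and set
\[
y=\int_0^\infty C(r-u)\,\delta_V\alpha_ra\dd r\in\cA.
\]
Then, as $t\to\infty$ and $g^2t\to0$,
\begin{equation}\label{kubogeneral}
\dist\Big(\frac1g\,\E[w_{t-u}\sigma_t(a)],\ \cE(y)\Big)\to0,\qquad\dist\Big(\frac{\E[e_t]}{g^2t},\ \Gamma(\cE)\Big)\to0.
\end{equation}
In particular, if $\cE=\{\omega\}$, then
\[
\frac1g\,\E[w_{t-u}\sigma_t(a)]\to\int_0^\infty C(r-u)\,\omega(\delta_V\alpha_ra)\dd r,\qquad\frac{\E[e_t]}{g^2t}\to\Gamma.
\]
\end{theorem}

\begin{proof}
The integral defining $y$ converges in norm, by \eqref{poly} and \eqref{mixing}. Conditioning on $\cF_{t-r}$, we see that the integrand of \eqref{response} is bounded by $c(1+r)^{d+1}\varphi(r-u)$. This bound is integrable over $r\geq0$ and does not depend on $g$ or $t$.

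Fix $r$. By \eqref{dec1} with $s=t-r$, followed by \eqref{slow1}, that integrand equals
\[
C(r-u)\,\E[\sigma_t(\delta_V\alpha_ra)]+o(1).
\]
Dominated convergence then gives
\[
\frac1g\,\E[w_{t-u}\sigma_t(a)]=\E[\sigma_t(y)]+o(1).
\]
By \eqref{trap} and \eqref{basic}, we have $\Delta(\sigma_t)\to0$ in probability. By \eqref{close}, the bounded variable $\dist(\sigma_t(y),\cE(y))$ also tends to zero in probability. Since $\cE(y)$ is an interval, the first limit in \eqref{kubogeneral} follows.

For $a=j$ and $u=0$, we have $\cE(y)=\Gamma(\cE)$. By \eqref{work}, the ratio $\E[e_t]/(g^2t)$ is the average of $g^{-1}\E[w_s\sigma_s(j)]$ over $0\leq s\leq t$. This function is uniformly bounded, by the bound on the integrand of \eqref{response}. The first limit applies to it uniformly for $\sqrt t\leq s\leq t$, and this proves the second limit.
\end{proof}

At positive temperature, the rate cannot vanish by accident. We say that the current is \emph{conserved} if $[\delta_h,\delta_j]=0$ on all local elements of $\cA$.

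\begin{theorem}\label{thmtime}
Assume the Standing Hypothesis~\ref{hyp} with $\beta<\infty$. Suppose that $S(\nu)>0$ for all $\nu$ and that the current is not conserved. Then $\min_{\cE}\Gamma>0$, and there are positive constants $c_1,c_2,t_0,\kappa_0$, independent of $g$, such that
\[
c_1g^2t\leq\E[e_t]\leq\|e_t\|_{L^2}\leq c_2g^2t,\qquad t_0\leq t\leq\kappa_0g^{-2}.
\]
\end{theorem}

\begin{proof}
The function $\Gamma$ is continuous on the compact set $\cE$, being the evaluation at a fixed element of $\cA$. In view of Theorem~\ref{thmkubo} and \eqref{basic}, it suffices to show that it has no zero.

Suppose that $\Gamma(\omega')=0$. Then $\mu_{\omega'}=0$ by \eqref{Gamma}, and $Q(\delta_V,\delta_V)=0$ by \eqref{QK}. The Cauchy--Schwarz inequality for $Q$ and \eqref{antisym} give
\[
\omega'(\delta_jb)=-\omega'(\delta_bj)=-Q(\delta_b,\delta_V)=0,\qquad b\in\cO.
\]
By linearity and gauge invariance, $\omega'\circ\delta_j$ vanishes on all local elements. For a finite-range interaction, the local elements are analytic and form a core for the generator (\cite[Theorem 6.2.4]{BR}, whose proof also applies to even fermionic interactions). Hence $\omega'$ is invariant under the group $e^{\lambda\delta_j}$.

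Averaging a translation-invariant state over the gauge group does not increase $F$. Thus $\omega'$ minimizes $F$ among all translation-invariant states, and it is therefore a $\beta$-KMS state for $\alpha$ (see \cite[Section 6.2]{BR} and \cite{AM}). By the invariance just proved, it is also a $\beta$-KMS state for the group $e^{-\lambda\delta_j}\alpha_re^{\lambda\delta_j}$. The algebra $\cA$ is simple, so the GNS representation of $\omega'$ is faithful. The uniqueness of the modular group \cite[Theorem 5.3.10]{BR} then shows that the two groups coincide.

Hence $\alpha_r$ commutes with $e^{\lambda\delta_j}$. Differentiating on local elements, first in $\lambda$ and then in $r$, and using that generators are closed, we obtain $[\delta_h,\delta_j]=0$. This contradicts the assumption.
\end{proof}

\begin{remark}
When $\xi=0$, the current is conserved only if $H$ and $V$ commute. Indeed, on a large torus, conservation makes $[H,[H,V]]$ a scalar. This scalar is zero because commutators are traceless, and then $[H,V]=0$ because $H$ is a self-adjoint matrix. Theorem~\ref{thmtime} thus covers every noncommuting pair, integrable or not.
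\end{remark}

\section{The golden rule for a single realization}

So far we have averaged over the field. The same field acts on all sites, so the thermodynamic limit does not remove this randomness. In this section we assume that
\begin{equation}\label{sameK}
K_{\omega'}=K\quad\text{for all }\omega'\in\cE,
\end{equation}
which holds in particular when $\cE=\{\omega\}$. The fluctuations are governed by
\[
\Lambda=\sup_{\nu\in\R}S(\nu)\,\mu(\{\nu\}).
\]
The term to be controlled is the second one in \eqref{Y}. The bound \eqref{zbound} gives the right order for it, but not the right constant. We recover the constant by averaging in time.

\begin{lemma}\label{lemblock}
Assume \eqref{sameK}. For each $\varepsilon>0$ there are $n\geq1$ and $\eta>0$ with the following property. If $\sigma\in\cI$ and $\Delta(\sigma)\leq\eta$, then $z(r)=\sigma(\alpha_rj)$ satisfies
\begin{equation}\label{block}
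\frac1n\int_0^n\int_0^\infty C(r)\,z(x)z(x+r)\dd r\dd x\leq(\Lambda+\varepsilon)\,\Delta(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sC$ and $\sK$ be the nonnegative operators on $L^2(0,n)$ with kernels $C(x-x')$ and $K(x-x')$, and write $\Delta=\Delta(\sigma)$. We first show that, for each $n$, there is an $\eta>0$ such that $\Delta\leq\eta$ implies
\begin{equation}\label{sharp}
\langle\psi,z\rangle^2\leq2\Delta\big(\langle\psi,\sK\psi\rangle+\|\psi\|^2\big)\qquad\text{for all real }\psi\in L^2(0,n).
\end{equation}

We may take $\|\psi\|=1$. Let $D=\int_0^n\psi(r)D_r\dd r\in\cD$. Then $\sigma(Dh)=\langle\psi,z\rangle$ by \eqref{Drh}, and $\|D^3h\|\leq M_n$ by Lemma~\ref{lemlocal}, with $M_n$ independent of $\psi$. The elements $D_rD_{r'}h$, with $r,r'\in[0,n]$, form a norm-compact set. Thus \eqref{close}, \eqref{QK} and \eqref{sameK} show that $\sigma(D_rD_{r'}h)\to K(r'-r)$ uniformly as $\Delta\to0$. For small $\eta$, therefore,
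\[
\sigma(D^2h)\leq\langle\psi,\sK\psi\rangle+\tfrac12.
\]
Put $B=\langle\psi,\sK\psi\rangle+1$ and $\lambda=-\langle\psi,z\rangle/B$. By \eqref{small}, we have $|\lambda|\leq c\sqrt{n\eta}$, so $|\lambda|M_n/3\leq1/2$ for small $\eta$. Then \eqref{pass3} gives
\[
0\leq\Delta+\lambda\langle\psi,z\rangle+\frac{\lambda^2B}{2}=\Delta-\frac{\langle\psi,z\rangle^2}{2B},
\]
which is \eqref{sharp}.

Now take $\psi=\sC z$. The norm of $\sC^{1/2}\sK\sC^{1/2}$ is the spectral radius of $\sC\sK$, so
\[
\langle\sC z,\sK\sC z\rangle+\|\sC z\|^2\leq\big(\|\sC\sK\|+\|C\|_{L^1(\R)}\big)\langle z,\sC z\rangle.
\]
It follows from \eqref{sharp} that $\langle z,\sC z\rangle\leq2\Delta(\|\sC\sK\|+\|C\|_{L^1(\R)})$.

In the double integral of \eqref{block}, the region $x+r\leq n$ contributes $\langle z,\sC z\rangle/2$. By \eqref{small}, the rest contributes at most $c\Delta\int_0^\infty r|C(r)|\dd r$. Hence the left-hand side of \eqref{block} is at most $\Delta(\|\sC\sK\|+c)/n$, with $c$ independent of $n$. It remains to prove that
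\begin{equation}\label{opnorm}
\limsup_{n\to\infty}\frac{\|\sC\sK\|}{n}\leq\Lambda.
\end{equation}

The kernel of $\sC\sK$ at $(x,x')$ differs from
\[
(C*K)(x-x')=\int_\R e^{i\nu(x-x')}S(\nu)\,\mu(\mathrm{d}\nu)
\]
by at most $K(0)\int_{|r|\geq\min\{x,n-x\}}|C(r)|\dd r$. The difference has Hilbert--Schmidt norm $o(n)$, so we may work with $C*K$.

Given $\varepsilon'>0$, remove finitely many atoms from $S\mu$, so that the squared masses of the remaining atoms add up to at most $\varepsilon'^2$. The functions $n^{-1/2}e^{i\nu x}$ of the removed frequencies are asymptotically orthonormal. The removed part therefore defines an operator of norm at most $(\Lambda+o(1))n$. Let $\chi$ be the Fourier transform of the remaining measure. By Wiener's lemma, the corresponding operator has squared Hilbert--Schmidt norm at most
\[
n\int_{-n}^n|\chi(r)|^2\dd r\leq(2\varepsilon'^2+o(1))\,n^2.
\]
Letting $\varepsilon'\to0$ proves \eqref{opnorm}.
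\end{proof}

\begin{theorem}\label{thmvar}
Assume the Standing Hypothesis~\ref{hyp} and \eqref{sameK}. Then
\begin{equation}\label{variance}
\limsup_{t\to\infty,\ g^2t\to0}\E\bigg[\Big|\frac{e_t}{g^2t}-\Gamma\Big|^2\bigg]\leq\Gamma\Lambda.
\end{equation}
In particular, if $S\mu$ has no atoms, then $e_t/(g^2t)\to\Gamma$ in mean square.
\end{theorem}

\begin{proof}
Write $\kappa=g^2t$. By Theorem~\ref{thmkubo} and \eqref{basic},
\begin{equation}\label{meanunif}
\E[e_s]=\Gamma g^2s+o(\kappa),\qquad\text{uniformly for }0\leq s\leq t.
\end{equation}
It is thus enough to show that $\limsup\E[e_t^2]/\kappa^2\leq\Gamma^2+\Gamma\Lambda$. By \eqref{second},
\[
\frac{\E[e_t^2]}{\kappa^2}=\int_0^t\big(A_1(r)+A_2(r)\big)\dd r,
\]
where
\begin{align*}
A_1(r)&=\frac{2}{\kappa t}\int_0^{t-r}\E\big[w_{s+r}w_s\,e_s\,\sigma_s(\delta_V\alpha_rj)\big]\dd s,\\
A_2(r)&=\frac{2}{\kappa t}\int_0^{t-r}\E\big[w_{s+r}w_s\,z_s(0)z_s(r)\big]\dd s.
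\end{align*}
As in \eqref{dominate}, both terms are bounded by the integrable function $c(1+r)^{d+1}\varphi(r)$. By dominated convergence, we may study them at fixed $r$. The times $s\leq\sqrt t$ contribute $o(1)$.

We begin with $A_1$. By \eqref{trap}, \eqref{close} and \eqref{basic}, the bounded variable $\sigma_s(\delta_V\alpha_rj)-K(r)$ tends to zero in probability, uniformly for $s\leq t$. The variables $(w_{s+r}w_s)^2$ are integrable and identically distributed, so
\[
\big\|w_{s+r}w_s\big(\sigma_s(\delta_V\alpha_rj)-K(r)\big)\big\|_{L^2}=o(1).
\]
Since $\|e_s\|_{L^2}\leq c\kappa$, we may replace $\sigma_s(\delta_V\alpha_rj)$ by $K(r)$. Then \eqref{dec2} and \eqref{meanunif} give $A_1(r)\to\Gamma\,C(r)K(r)$. Hence $\int_0^tA_1(r)\dd r\to\Gamma^2$.

For $A_2$, fix $\varepsilon>0$ and take $n$ and $\eta$ from Lemma~\ref{lemblock}. By \eqref{dec3},
\[
A_2(r)=\frac{2C(r)}{\kappa t}\int_0^t\E[z_s(0)z_s(r)]\dd s+o(1).
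\]
Replacing $s$ by $s+x$, with $0\leq x\leq n$, changes this integral by $O(n\kappa)$. By \eqref{slow3}, we may then replace $z_{s+x}(0)z_{s+x}(r)$ by $z_s(x)z_s(x+r)$. Averaging over $x$ and integrating over $r$, we obtain
\[
\int_0^tA_2(r)\dd r=\frac{2}{\kappa t}\int_0^t\E[G_s]\dd s+o(1),
\]
where $G_s$ is the left-hand side of \eqref{block} for $\sigma=\sigma_s$.

We have $G_s\leq(\Lambda+\varepsilon)e_s$ when $e_s\leq\eta$, and $|G_s|\leq c\,e_s$ always, by \eqref{zbound}. Moreover,
\[
\E[e_s\mathbf{1}_{\{e_s>\eta\}}]\leq\eta^{-1}\E[e_s^2]=O(\kappa^2).
\]
With \eqref{meanunif}, this gives $\limsup\int_0^tA_2(r)\dd r\leq(\Lambda+\varepsilon)\Gamma$. Since $\varepsilon$ is arbitrary, \eqref{variance} follows.
\end{proof}

It is hard to decide whether $\mu$ has atoms in a given interacting model. For a narrow spectral line this does not matter, except at a null set of frequencies. Consider the standard model for a source of frequency $\Omega$ and linewidth $\gamma>0$,
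\begin{equation}\label{laser}
w_t=\sqrt2\cos(\Omega t+\vartheta_t),
\end{equation}
where $\vartheta_t$ is a stationary Brownian motion on the circle with generator $\gamma\,\partial_\vartheta^2$. Let $\mu'$ be the density of the absolutely continuous part of $\mu$.

\begin{theorem}\label{thmlaser}
Assume parts (1) and (2) of the Standing Hypothesis~\ref{hyp} and \eqref{sameK}, and let the field be \eqref{laser}. Then, for Lebesgue almost every $\Omega\in\R$,
\[
\lim_{\gamma\to0}\ \limsup_{t\to\infty,\ g^2t\to0}\E\bigg[\Big|\frac{e_t}{g^2t}-\pi\mu'(\Omega)\Big|^2\bigg]=0.
\]
\end{theorem}

\begin{proof}
The phase $\Omega t+\vartheta_t$ is a stationary, uniformly ergodic Markov process on the circle, so its remote past is trivial. We also have $\varphi(r)\leq\sqrt2\,e^{-\gamma r}$ for $r\geq0$. Thus the field is admissible, and $C(r)=e^{-\gamma|r|}\cos(\Omega r)$. Since $\mu$ is even,
\[
\Gamma=\int_\R\frac{\gamma\,\mu(\mathrm{d}\nu)}{\gamma^2+(\nu-\Omega)^2},\qquad\Lambda\leq2\int_\R\frac{\gamma\,\mu_{\mathrm{pp}}(\mathrm{d}\nu)}{\gamma^2+(\nu-\Omega)^2},
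\]
where $\mu_{\mathrm{pp}}$ is the atomic part of $\mu$. By Fatou's theorem on Poisson integrals, $\Gamma\to\pi\mu'(\Omega)<\infty$ and $\Lambda\to0$ as $\gamma\to0$, for almost every $\Omega$. The result now follows from Theorem~\ref{thmvar}.
\end{proof}

\section{Exactly solvable example}\label{secexample}

We end with an example that tests the sharpness of the results. Take spinless fermions on $\Z$, with annihilation operators $\mathsf{a}_x$, in a uniform electric field:
\[
h=-(\mathsf{a}_0^*\mathsf{a}_1+\mathsf{a}_1^*\mathsf{a}_0),\qquad v=0,\qquad\xi=1,\qquad\beta=\infty.
\]
Then $j=i(\mathsf{a}_0^*\mathsf{a}_1-\mathsf{a}_1^*\mathsf{a}_0)$ and $\delta_Vj=-h$. The total current commutes with $H$, so $\delta_hj$ is a discrete gradient. The ground-state energy per site is $-k$, with $k=2/\pi$. Therefore $K\equiv k$, the measure $\mu$ is an atom of mass $k$ at the origin, $\Gamma=kS(0)/2$, and $\Lambda=2\Gamma$.

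The equations \eqref{eom} for $h$ and $j$ close. With $W_t=\int_0^tw_s\dd s$, their solution is
\[
\sigma_t(j)=k\sin(gW_t),\qquad e_t=k\big(1-\cos(gW_t)\big).
\]
If the field is an Ornstein--Uhlenbeck process, then $W_t$ is Gaussian with variance $S(0)t+O(1)$, and $S(0)>0$. We draw three conclusions.
\begin{enumerate}
\item \emph{The range of times is optimal.} If $t\to\infty$ with $g^2t=\kappa>0$ fixed, then $\E[e_t]\to k(1-e^{-S(0)\kappa/2})$. This is strictly smaller than $\Gamma\kappa$.
\item \emph{The variance bound is attained.} In the limit \eqref{limit}, the ratio $e_t/(g^2t)$ converges, with all its moments, to $\Gamma$ times the square of a standard normal variable. The limiting variance is $2\Gamma^2=\Gamma\Lambda$.
\item \emph{Mixing cannot be dropped.} Take instead the static field $w_t\equiv\pm1$, with a fair random sign. Then $g^{-1}\E[w_t\sigma_t(j)]=k\sin(gt)/g$. This departs from the finite-time Kubo value $\int_0^tC(r)K(r)\dd r=kt$ already at times of order $|g|^{-1}$.
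\end{enumerate}

\end{document}
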